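\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The Exact Minimax Constant for Distribution-Free Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is possible to predict nearly as well as the best linear function of $d$
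covariates without assuming a linear model and without any condition on the
distribution of the covariates. If $\E[Y^2\mid X]\le m^2$, the estimator of
Forster and Warmuth has expected excess risk at most $2m^2d/(n+1)$ after $n$
observations. The classical lower bound is asymptotically half of this. We
close the gap by giving an explicit estimator, linear in the responses and free
of tuning parameters, whose expected excess risk is at most $m^2d/(n+1)$ for all
$n$ and $d$. The minimax excess risk is therefore $(1+o(1))m^2d/n$ whenever
$d/n\to0$. We also show that the last iterate of the Vovk--Azoury--Warmuth
forecaster attains the rate $m^2d/n$, with constant at most $5/4$, and that
neither this forecaster nor the Forster--Warmuth estimator attains the optimal
constant. The proofs rest on a positivity property of the off-diagonal entries of
the hat matrix of an independent sample.

\vspace{9pt}
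\noindent{\it Key words and phrases:} Hat matrix; Improper learning;
Leave-one-out; Minimax risk; Misspecification
\end{abstract}

\section{Introduction}
\label{sec:intro}

Linear prediction with random design is a basic test case for both statistics
and learning theory. Given $n$ independent copies of a pair
$(X,Y)\in\R^d\times\R$ with law $P$, the goal is to produce a function $\hat f$
whose risk $R(\hat f):=\E[(Y-\hat f(X))^2\mid \hat f\,]$ is close to that of the
best linear function. Performance is measured by the expected excess risk
\begin{equation}
\label{eq:excess}
\Ex(\hat f,P):=\E R(\hat f)-\inf_{\theta\in\R^d}R(\theta),
\qquad R(\theta):=\E(Y-X^\top\theta)^2 .
\end{equation}
The regression function $\E[Y\mid X]$ need not be linear.

Many results give excess risk of order $d/n$ under conditions on the covariates,
such as bounded leverage or equivalence of moments
\citep[e.g.][]{AudibertCatoni2011,HsuKakadeZhang2014,Oliveira2016}. For a
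correctly specified model and a given law of $X$, \citet{Mourtada2022} finds the
exact minimax risk of estimating $\theta$. If the law of $X$ is arbitrary, no
estimator that outputs a linear function has a guarantee of this order
\citep{Shamir2015,MVZ2021}. Nonlinear outputs avoid the obstruction.
\citet[Theorem~11.3]{Gyorfi2002} analyze truncated least squares, losing a
logarithm and a constant multiple of the approximation error.
\citet{ForsterWarmuth2002} shrink the least-squares prediction according to the
leverage of the test point, and prove that if $|Y|\le m$ then
\begin{equation}
\label{eq:fw}
\Ex(\hat f^{\rm FW},P)\le \frac{2m^2d}{n+1}.
\end{equation}
\citet{MVZ2021} show that \eqref{eq:fw} needs only $\E[Y^2\mid X]\le m^2$, and
obtain the same rate for truncated least squares with a larger constant.

To our knowledge, \eqref{eq:fw} is still the best bound for this problem. It is
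twice what one might hope for. If $\Sigma=\E XX^\top$ is known and invertible, the
projection estimator $n^{-1}\Sigma^{-1}\sum_iX_iY_i$ has excess risk at most
$m^2d/n$, and a standard Bayesian argument shows that this is asymptotically
optimal. These results leave open whether an unknown design and a misspecified
model, taken together, increase the leading term of the minimax risk.

In this paper, we show that they do not.

\subsection{Overview of results}

Our main result, Theorem~\ref{thm:main}, gives an estimator $\hat f$ with
\[
\Ex(\hat f,P)\le\frac{m^2d}{n+1}
\]
for every $n$, every $d$ and every $P$ such that $\E[Y^2\mid X]\le m^2$. The
covariates need not have any moments, and the estimator does not use $m$.
Together with the lower bound $m^2d/(\sqrt n+\sqrt d)^2$, this identifies the
minimax excess risk to first order whenever $d=o(n)$.

The estimator is a small perturbation of the forecaster of \citet{Vovk2001} and
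\citet{AzouryWarmuth2001}, which we call VAW. Our second result,
Theorem~\ref{thm:vaw}, concerns VAW itself. Trained once on the whole sample, with
no averaging over iterates, it has excess risk at most $\frac54m^2d/(n+1)$. This
bound extends to ridge penalties and to Hilbert spaces. Finally,
Proposition~\ref{prop:examples} shows that the earlier estimators do not suffice
for the main result. The worst-case constant of VAW exceeds $1$, and that of the
Forster--Warmuth estimator is at least $4/3$.

\subsection{Online and leave-one-out methods and outline of the paper}

Distribution-free bounds are usually derived from inequalities that hold for
every individual sample. One route is through online learning. The cumulative
regret of VAW has leading term $m^2d\log n$, and this is optimal
\citep{Vovk2001,Gaillard2019}. Averaging the iterates turns the regret bound into
a risk bound, but the logarithm remains.

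The other route is the leave-one-out argument of \citet{HLW1994}, which is the
one used by \citet{ForsterWarmuth2002}. One bounds the leave-one-out error by the
minimum empirical risk plus a remainder, and then takes expectations. Recently,
\citet{QianXu2026} proved an inequality of this type for a VAW predictor built
from the full Gram matrix. Their bound has a factor $2$ on the minimum empirical
risk, so it does not control \eqref{eq:excess}.

We also start from the leave-one-out error and from hat matrix algebra of the
kind used by Forster and Warmuth. However, the constant $2$ cannot be improved by
a samplewise comparison with the minimum empirical risk
(Remark~\ref{rem:barrier}). One must also use the fact that this minimum is
biased downward. In a correctly specified model the bias is easy to compute,
because the cross terms between different residuals have mean zero. Under
misspecification they do not. Our main tool, Lemma~\ref{lem:positive}, shows that
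suitable combinations of these cross terms have nonnegative mean under every
distribution.

Section~\ref{sec:notation} defines the estimators and
Section~\ref{sec:main} states the results. Section~\ref{sec:examples} treats two
examples, and Section~\ref{sec:discussion} lists some remaining questions. The
upper bounds are proved in the Appendix.

\section{Notation and definitions}
\label{sec:notation}

\subsection{Preliminaries}

Let $n\ge1$, put $N=n+1$, and let $Z_i=(X_i,Y_i)$, $i=1,\dots,N$, be independent
with law $P$. The first $n$ pairs are the training data and $Z_N$ is the test
pair. Write $\X=[X_1,\dots,X_N]^\top$ and $\Y=(Y_1,\dots,Y_N)^\top$. For
$\lambda\ge0$, define the hat matrix of all $N$ covariates by
\[
H:=\X(\X^\top\X+\lambda I)^{\dagger}\X^\top,
\qquad h_i:=H_{ii},\qquad q_i:=1-h_i,
\]
where $\dagger$ is the Moore--Penrose inverse. Unless stated otherwise,
$\lambda=0$, so that $H$ is the orthogonal projection onto the column space of
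$\X$. For every $\lambda$ we have $0\preceq H\preceq I$ and $\tr H\le d$.

The matrix $H$ depends on $X_N$ but not on $Y_N$, so it is available when the
prediction is made. The VAW and Forster--Warmuth predictions are
\begin{equation}
\label{eq:old}
\hat f^{\rm VAW}(X_N):=\sum_{j=1}^nH_{Nj}Y_j,
\qquad
\hat f^{\rm FW}(X_N):=q_N\sum_{j=1}^nH_{Nj}Y_j .
\end{equation}

\subsection{Choosing the weights}

For $h\in[0,1]$, let
\begin{equation}
\label{eq:t}
\delta(h):=\frac{2h^2}{3(1+2h)},\qquad t(h):=h-\delta(h).
\end{equation}
With $D_{ij}:=(1+2h_i)(1+2h_j)$, define
\begin{equation}
\label{eq:G}
G_{ij}:=t(h_i)t(h_j)+H_{ij}^2\,t'(h_i)t'(h_j)
+\frac{4H_{ij}^4}{9D_{ij}^2\,(D_{ij}-4H_{ij}^2)} .
\end{equation}
The denominator is positive because $H_{ij}^2\le h_ih_j$. Our estimator is
\begin{equation}
\label{eq:est}
\hat f(X_N):=\sum_{j=1}^nH_{Nj}
\left(1-\delta(h_N)+\frac{2-h_N}{4}\,G_{Nj}\right)Y_j .
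\end{equation}

\begin{remark}
If all leverages are at most $\varepsilon$, the factor in parentheses is
$1+O(\varepsilon^2)$. Thus $\hat f$ is much closer to VAW than is
$\hat f^{\rm FW}$, whose factor is $1-h_N$. Like both of these estimators,
$\hat f$ is invariant under invertible linear transformations of the covariates.
\end{remark}

\subsection{Computations}

Let $S_n=\sum_{j\le n}X_jX_j^\top$. If $X_N$ is outside the span of the training
covariates, then $H_{Nj}=0$ for $j\le n$ and the prediction is zero. Otherwise,
put $a=X_N^\top S_n^\dagger X_N$ and $c_j=X_N^\top S_n^\dagger X_j$. The
Sherman--Morrison formula gives
\[
h_N=\frac{a}{1+a},\qquad H_{Nj}=\frac{c_j}{1+a},\qquad
h_j=X_j^\top S_n^\dagger X_j-\frac{c_j^2}{1+a}.
\]
After $S_n^\dagger$ and the training leverages have been computed, each
prediction takes $O(nd+d^2)$ operations.

\section{Main results}
\label{sec:main}

We work with the class of distributions used by \citet{MVZ2021}.

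\begin{definition}
Let $\F_{d,m}$ be the set of laws on $\R^d\times\R$ such that
$\E[Y^2\mid X]\le m^2$ almost surely. The minimax excess risk is
\[
\mathcal M(n,d,m):=\inf_{\tilde f}\ \sup_{P\in\F_{d,m}}\Ex(\tilde f,P),
\]
where the infimum is over all estimators based on $n$ observations.
\end{definition}

\subsection{The minimax constant}

\begin{theorem}
\label{thm:main}
If $\E Y^2<\infty$, the estimator \eqref{eq:est} satisfies
$\Ex(\hat f,P)\le\E[h_NY_N^2]$. In particular, for every $P\in\F_{d,m}$,
\[
\Ex(\hat f,P)\le\frac{m^2\,\E\rank(\X)}{n+1}\le\frac{m^2d}{n+1}.
\]
\end{theorem}

The matching lower bound is the Beta prior calculation of
\citet{HodgesLehmann1950}, applied in $d$ cells. We include it for completeness.

\begin{corollary}
\label{cor:minimax}
For all $n,d\ge1$ and $m>0$,
\[
\frac{m^2d}{(\sqrt n+\sqrt d)^2}\le\mathcal M(n,d,m)\le\frac{m^2d}{n+1}.
\]
Hence $\mathcal M(n,d,m)=(1+o(1))m^2d/n$ as $d/n\to0$. The same bounds hold for
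the smaller class of laws with $|Y|\le m$.
\end{corollary}

\begin{proof}
By scaling, take $m=1$. Let $X$ be uniform on the standard basis
$e_1,\dots,e_d$, and given $X=e_k$ let $Y\in\{-1,1\}$ have mean $\theta_k$. Draw
the $(1+\theta_k)/2$ independently from ${\rm Beta}(\kappa/2,\kappa/2)$, so that
$\E\theta_k^2=1/(\kappa+1)$. The excess risk of $\tilde f$ is
$d^{-1}\sum_k\E(\tilde f(e_k)-\theta_k)^2$.

If $n_k$ observations fall at $e_k$, the posterior mean of $\theta_k$ is the sum
of their responses divided by $\kappa+n_k$. Its Bayes risk is
$\kappa/\{(\kappa+1)(\kappa+n_k)\}$. This is convex in $n_k$, and $\E n_k=n/d$.
Jensen's inequality with $\kappa=\sqrt{n/d}$ gives the lower bound
$(1+\kappa)^{-2}$. The upper bound is Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
\label{rem:barrier}
Suppose that, on every sample of size $N$ with $|Y_i|\le1$, the average
leave-one-out loss of some rule is at most
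$\min_\theta N^{-1}\norm{\Y-\X\theta}^2+cd/N$. Average this inequality over the
model in the preceding proof, where the mean noise variance is
$\bar\sigma^2=\kappa/(\kappa+1)$. The leave-one-out loss has mean at least
$\bar\sigma^2+(1+\kappa)^{-2}$. The minimum empirical risk has mean
$\bar\sigma^2(1-\E\rank(\X)/N)$. As $d/n\to0$, we have $\bar\sigma^2\to1$ and
$\E\rank(\X)/d\to1$, so $c\ge2-o(1)$. Thus Theorem~\ref{thm:main} cannot follow
from an inequality of this form.
\end{remark}

We outline the argument here and give the details in the Appendix.

\begin{proof}[Proof sketch of Theorem~\ref{thm:main}]
Fix $\theta$ and let $\xi_i=Y_i-X_i^\top\theta$.
\begin{enumerate}
\item By exchangeability, $N\,\E R(\hat f)$ is the expected total leave-one-out
loss, which is a quadratic form in $\Y$.
\item The difficult part of this form is $-\sum_{i\ne j}H_{ij}u_iu_j$, where
$u_i=\xi_i+t(h_i)Y_i$. We add explicit terms in $H_{ij}^3,H_{ij}^5,\dots$ to
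$H_{ij}u_iu_j$. Given the other $N-2$ observations, the result is a positive
semidefinite kernel in $(Z_i,Z_j)$, so it has nonnegative mean.
\item The price of the added terms is a quadratic form with entries
$H_{ij}G_{ij}$. The term involving $G$ in \eqref{eq:est} offsets this price, and
the shrinkage $\delta$ controls its interaction with the VAW prediction.
\item The choice \eqref{eq:t} makes the remaining terms a sum of nonpositive
quantities. What is left is $\sum_i\xi_i^2+\sum_ih_iY_i^2$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The last iterate of the Vovk--Azoury--Warmuth forecaster}

The same method applies to VAW without any correction. Here we allow a ridge
penalty.

\begin{theorem}
\label{thm:vaw}
Let $\lambda\ge0$ and $P\in\F_{d,m}$. Then
\[
\E R(\hat f^{\rm VAW})\le
\inf_\theta\left\{R(\theta)+\frac{\lambda\norm\theta^2}{n+1}\right\}
+\frac54\cdot\frac{m^2\,\E\tr H}{n+1}.
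\]
For $\lambda=0$, this gives $\Ex(\hat f^{\rm VAW},P)\le\frac54m^2d/(n+1)$. For
$\lambda>0$, the displayed inequality also holds when $X$ takes values in a
separable Hilbert space.
\end{theorem}

The map $M\mapsto\tr\{M(M+\lambda I)^{-1}\}$ is concave on positive semidefinite
trace-class operators. Jensen's inequality therefore gives a bound in terms of
the effective dimension, which applies to kernel regression with unbounded
kernels.

\begin{corollary}
Let $X$ take values in a separable Hilbert space, with $\E\norm X^2<\infty$ and
$\Sigma=\E[X\otimes X]$, and suppose that $\E[Y^2\mid X]\le m^2$. If
$\lambda=(n+1)\gamma$ with $\gamma>0$, then
\[
\E R(\hat f^{\rm VAW})\le\inf_\theta\left\{R(\theta)+\gamma\norm\theta^2\right\}
+\frac{5m^2}{4(n+1)}\tr\left\{\Sigma(\Sigma+\gamma I)^{-1}\right\}.
\]
\end{corollary}

\section{Examples}
\label{sec:examples}

We now show that neither estimator in \eqref{eq:old}, with $\lambda=0$, attains
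the optimal constant. One covariate is enough. For a sequence of estimators
$\tilde f$, let
\[
c(\tilde f):=\liminf_{n\to\infty}\ (n+1)\sup_{P\in\F_{1,1}}\Ex(\tilde f,P).
\]
By Theorem~\ref{thm:main} and Corollary~\ref{cor:minimax}, $c(\hat f)=1$.

\begin{proposition}
\label{prop:examples}
We have $c(\hat f^{\rm FW})\ge4/3$ and $1<c(\hat f^{\rm VAW})\le5/4$.
\end{proposition}

The upper bound is Theorem~\ref{thm:vaw}. The next two subsections prove the
lower bounds.

\subsection{The Forster--Warmuth estimator}

Fix $0<\varepsilon<1$. Let $(X,Y)$ equal $(1,1)$ with probability $\pi$ and
$(\varepsilon,-1)$ otherwise, where
$2\pi/3=(1-\pi)\varepsilon(1+\varepsilon/3)$. Then $\xi=Y-X/3$ satisfies
$\E[X\xi]=0$, so the best slope is $1/3$. If $\hat\theta$ is the least-squares
slope from the training data, then $\hat f^{\rm FW}(X_N)=q_N^2X_N\hat\theta$.
Hence $\Ex(\hat f^{\rm FW},P)=\E[\Delta^2]-2\E[\xi_N\Delta]$, where
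\[
\Delta=X_N(\hat\theta-1/3)-(2h_N-h_N^2)X_N\hat\theta .
\]
Since $\varepsilon\le X\le1$, both $nh_N$ and $\hat\theta$ are bounded. In
probability, $nh_N-X_N^2/\E X^2\to0$ and $\hat\theta\to1/3$. The variables
$\sqrt n(\hat\theta-1/3)$ have bounded fourth moments, so the central limit
theorem gives $n\E(\hat\theta-1/3)^2\to\E[X^2\xi^2]/(\E X^2)^2$. By independence,
$\E[\xi_NX_N(\hat\theta-1/3)]=0$. Therefore
\[
n\,\Ex(\hat f^{\rm FW},P)\to\frac{\E[X^2(\xi^2+4X\xi/3)]}{\E X^2}.
\]
As $\varepsilon\to0$ we have $\pi\sim3\varepsilon/2$, so the atom at $X=1$
dominates both expectations. There $\xi=2/3$, and the ratio tends to
$4/9+8/9=4/3$.

\subsection{The Vovk--Azoury--Warmuth forecaster}

Let $(X,Y)$ equal $(3,1)$ with probability $1/4$ and $(1,-1)$ otherwise. Then
$\E XY=0$, $\E X^2=3$ and $\E X^4=21$, and the best slope is zero. Let $e(N)$ be
$N$ times the excess risk of VAW with $N-1$ training observations. Equations
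\eqref{eq:loo} and \eqref{eq:proj} of the Appendix, with $Y_i^2=1$ and
$\sum_ih_i=1$, give
\[
e(N)=1-\E\sum_ih_i^2-N(N-1)\,\E[H_{12}(1+2h_1)Y_1Y_2].
\]
By bounded convergence, $N\,\E\sum_ih_i^2\to21/9$.

For the last term, let $T=\sum_iX_i^2$, so that $H_{12}=X_1X_2/T$ and
$h_1=X_1^2/T$. Put $\psi(\tau)=\E e^{-\tau X^2}$ and
$a(\tau)=\E[XYe^{-\tau X^2}]=\frac34(e^{-9\tau}-e^{-\tau})$. Writing $1/T$ and
$1/T^2$ as Laplace integrals,
\[
\E[H_{12}(1+2h_1)Y_1Y_2]
=\int_0^\infty\psi(\tau)^{N-2}\{a(\tau)^2-2\tau a(\tau)a'(\tau)\}\,d\tau .
\]
The expression in braces is $O(\tau^2)$ uniformly in $\tau$, and equals
$-36\tau^2+O(\tau^3)$ near zero. Also $\psi(\tau)\le e^{-\tau}$. Substituting
$\tau=r/N$, dominated convergence shows that $N^3$ times the integral tends to
$-36\int_0^\infty r^2e^{-3r}dr=-8/3$. Thus
\[
e(N)=1+\frac1{3N}+o(1/N).
\]

Now fix $\mu>0$ and replace $(X,Y)$ by $(0,0)$ with probability $1-\mu/N$. For
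this law, $N$ times the excess risk is $\E e(K)$, where
$K\sim{\rm Binomial}(N,\mu/N)$ and $e(0)=e(1)=0$. Since $e$ is bounded, this
converges to $\E e(K_\mu)$ with $K_\mu\sim{\rm Poisson}(\mu)$. We have
$e(k)\ge1+1/(4k)$ for all $k$ beyond some $k_0$, and $\Pr(K_\mu\le k_0)$ is
exponentially small in $\mu$. So $\E e(K_\mu)>1$ for large $\mu$, which proves
$c(\hat f^{\rm VAW})>1$.

\section{Discussion}
\label{sec:discussion}

When the conditional second moment of the response is bounded, the minimax excess
risk of linear prediction is asymptotic to $m^2d/n$. The lower bound uses a known
design and a correct model, while the upper bound assumes neither. To first
order, then, neither kind of knowledge helps in the worst case.

Some questions remain. The two bounds in Corollary~\ref{cor:minimax} differ by a
constant factor when $d$ is proportional to $n$, and we do not know the limit in
that regime. We have only located the worst-case constant of VAW in $(1,5/4]$.
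Our proof of Theorem~\ref{thm:main} uses $H\X=\X$, so it does not give the
constant $1$ in the ridge bound of Theorem~\ref{thm:vaw}. Finally, all of our
results are in expectation. \citet{MVZ2021} show that estimators with optimal
expected rate can have poor tail behavior, and we make no claim about the tails
of $R(\hat f)$.

\appendix

\section{Appendix}

Section~\ref{app:forms} collects the hat matrix algebra and
Section~\ref{app:background} states three classical facts.
Section~\ref{app:lemmas} proves the positivity lemma and two deterministic
inequalities. These are combined in Section~\ref{app:proofs}.

\subsection{Leave-one-out loss and the hat matrix}
\label{app:forms}

Sums over $i$ and $j$ run over $1,\dots,N$, and $\circ$ denotes the entrywise
product. Define
\[
A:=H-\diag(h_1,\dots,h_N),\qquad
Q:=I-H=\diag(q_1,\dots,q_N)-A,\qquad v:=A\Y .
\]
Let $\tilde f$ be any of the three estimators, and let $\hat Y_i$ be its
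prediction at $X_i$ when it is trained on the other $n$ pairs. Each estimator is
symmetric in its training data, so exchangeability gives
\begin{equation}
\label{eq:loo}
N\,\E R(\tilde f)=\E\sum_i(Y_i-\hat Y_i)^2 .
\end{equation}
All $N$ predictions use the same matrix $H$. For VAW, $\hat Y_i=v_i$.

Suppose $\lambda=0$. For any $z\in\R^N$, the vectors $Hz$ and $-Qz$ are
orthogonal, and their entries are $(Az)_i+h_iz_i$ and $(Az)_i-q_iz_i$. Hence
\begin{equation}
\label{eq:proj}
\sum_i(Az)_i^2=\sum_i\left\{(q_i-h_i)z_i(Az)_i+h_iq_iz_i^2\right\}.
\end{equation}

For every $\lambda\ge0$, the relation $H^2\preceq H$ implies
$H_{ij}^2\le h_iq_i$ when $j\ne i$. Since $\sqrt{h_iq_i}\le h_i+q_i/4$,
\begin{equation}
\label{eq:radius}
q_i+|H_{ij}|\le5/4\qquad(j\ne i).
\end{equation}
If $h_i=0$, then row $i$ of $H$ vanishes. Quotients $0/0$ that arise from such
rows are read as zero. With this convention, if $t(0)=0$, the Cauchy--Schwarz
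inequality and $q_i+h_i=1$ give, for all real $\xi$ and $y$,
\begin{equation}
\label{eq:cs}
q_i\{\xi+t(h_i)y\}^2\le\xi^2+\frac{q_i\,t(h_i)^2}{h_i}\,y^2 .
\end{equation}

\subsection{Background Results}
\label{app:background}

\begin{lemma}[Schur product theorem; \citealp{HornJohnson2013}, Section~7.5]
\label{lem:schur}
The entrywise product of two positive semidefinite matrices is positive
semidefinite.
\end{lemma}

The next fact is the positivity of powers of an inner product, as used by
\citet{Schoenberg1942}.

\begin{lemma}
\label{lem:tensor}
Let $Z_1,Z_2$ be independent and identically distributed. Let $\phi$ be a bounded
measurable map into a separable Hilbert space, and let $F(Z_1)$ be integrable.
Then, for every integer $k\ge1$,
\[
\E\left[\langle\phi(Z_1),\phi(Z_2)\rangle^kF(Z_1)F(Z_2)\right]
=\left\|\E\left[F(Z_1)\phi(Z_1)^{\otimes k}\right]\right\|^2\ge0 .
\]
\end{lemma}

The last fact is Euler's transformation
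${}_2F_1(a,b;c;x)=(1-x)^{c-a-b}\,{}_2F_1(c-a,c-b;c;x)$ with $a=r+1$, $b=s+1$ and
$c=1$.

\begin{lemma}[\citealp{AAR1999}, Theorem~2.2.5]
\label{lem:euler}
For integers $r,s\ge0$ and $0\le x<1$,
\[
\frac1{(1-x)^{r+s+1}}\sum_{l\ge0}\binom rl\binom slx^l
=\sum_{k\ge0}\binom{k+r}r\binom{k+s}sx^k .
\]
\end{lemma}

\subsection{Supporting Lemmas}
\label{app:lemmas}

For a smooth function $t$, write $t_l:=t^{(l)}/l!$. The first lemma applies both
to $t(h)=h$ and to the function in \eqref{eq:t}, whose only pole is at $-1/2$.

\begin{lemma}[Positivity]
\label{lem:positive}
Let $\lambda\ge0$. Let $t$ be given by a real power series about $1$ with radius
of convergence at least $3/2$. Let $\xi_i=\xi(Z_i)$ for a measurable function
$\xi$, and assume that $\xi_i$ and $Y_i$ are square integrable. Put
$u_i=\xi_i+t(h_i)Y_i$ and
\[
\Pi_t:=\sum_{i\ne j}H_{ij}\Big\{u_iu_j
+Y_iY_j\sum_{l\ge1}H_{ij}^{2l}\,t_l(h_i)\,t_l(h_j)\Big\}.
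\]
Then $\Pi_t$ is integrable and $\E\Pi_t\ge0$. For $\lambda>0$, the covariates may
take values in a separable Hilbert space.
\end{lemma}

\begin{proof}
By exchangeability it is enough to treat the summand with $(i,j)=(1,2)$, which we
call $J$.

\paragraph{A power series for $J$.}
Expand
\[
U_i(z):=\xi_i+Y_i\,t(1-z)=\sum_{r\ge0}c_r(Z_i)z^r .
\]
There is a constant $C$, depending only on $t$, such that
\begin{equation}
\label{eq:major}
\sum_r|c_r(Z_i)|(5/4)^r\le C(|\xi_i|+|Y_i|).
\end{equation}
We have $U_i(q_i)=u_i$, and $U_i^{(l)}(q_i)/l!=(-1)^lY_it_l(h_i)$ for $l\ge1$.
Therefore
\begin{equation}
\label{eq:J}
J=\sum_{l\ge0}H_{12}^{2l+1}\frac{U_1^{(l)}(q_1)}{l!}\frac{U_2^{(l)}(q_2)}{l!}
=\sum_{r,s\ge0}c_r(Z_1)c_s(Z_2)\,J_{rs},
\end{equation}
where
\[
J_{rs}:=\sum_{l=0}^{\min(r,s)}\binom rl\binom sl
H_{12}^{2l+1}q_1^{r-l}q_2^{s-l}.
\]
The terms of $J_{rs}$ share one sign, and by \eqref{eq:radius},
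\[
|J_{rs}|\le(q_1+|H_{12}|)^r(q_2+|H_{12}|)^s\le(5/4)^{r+s}.
\]
So the series in \eqref{eq:J} converge absolutely. By \eqref{eq:major}, they are
dominated by the integrable variable $C^2(|\xi_1|+|Y_1|)(|\xi_2|+|Y_2|)$,
uniformly in $\lambda$. Each $J_{rs}$ is a polynomial in the entries of $H$, and
$H$ is continuous as $\lambda\downarrow0$. By dominated convergence, we may
assume that $\lambda>0$.

\paragraph{Removing two observations.}
Condition on $Z_3,\dots,Z_N$, and let $S_0=\lambda I+\sum_{k\ge3}X_kX_k^\top$.
For $i=1,2$, define
\[
\alpha_i=\frac1{1+X_i^\top S_0^{-1}X_i},\qquad
\phi_i=\alpha_i^{1/2}S_0^{-1/2}X_i,\qquad
\rho=\langle\phi_1,\phi_2\rangle .
\]
Under the conditioning, $(\alpha_i,\phi_i)$ is a fixed function of $Z_i$. Also
$\norm{\phi_i}^2=1-\alpha_i<1$, so $|\rho|<1$. By the Woodbury identity, the
upper left $2\times2$ block of $Q$ is
\[
\begin{pmatrix}q_1&-H_{12}\\-H_{12}&q_2\end{pmatrix}
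=\begin{pmatrix}1/\alpha_1&\rho/\sqrt{\alpha_1\alpha_2}\\
\rho/\sqrt{\alpha_1\alpha_2}&1/\alpha_2\end{pmatrix}^{-1}.
\]
Consequently,
\[
q_i=\frac{\alpha_i}{1-\rho^2},\qquad
H_{12}=\frac{\rho\sqrt{\alpha_1\alpha_2}}{1-\rho^2},\qquad
H_{12}^2=\rho^2q_1q_2 .
\]

\paragraph{Separating the variables.}
Substitute these expressions into $J_{rs}$ and apply Lemma~\ref{lem:euler} with
$x=\rho^2$:
\begin{align*}
J_{rs}&=\frac{\rho\,\alpha_1^{r+1/2}\alpha_2^{s+1/2}}{(1-\rho^2)^{r+s+1}}
\sum_{l\ge0}\binom rl\binom sl\rho^{2l}\\
&=\alpha_1^{r+1/2}\alpha_2^{s+1/2}
\sum_{k\ge0}\binom{k+r}r\binom{k+s}s\rho^{2k+1}.
\end{align*}
The terms of the last series also share one sign. Thus the same integrable bound
applies to the resulting triple series for $J$, and we may rearrange it and
integrate term by term. We obtain
\[
J=\sum_{k\ge0}\langle\phi_1,\phi_2\rangle^{2k+1}F_k(Z_1)F_k(Z_2),
\qquad
F_k(Z_i):=\sum_{r\ge0}\binom{k+r}rc_r(Z_i)\,\alpha_i^{r+1/2}.
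\]
Each $F_k(Z_i)$ is integrable by \eqref{eq:major}, because $\alpha_i\le1$ and
$\binom{k+r}{r}$ grows polynomially in $r$. By Lemma~\ref{lem:tensor}, every term
has nonnegative conditional expectation.
\end{proof}

The second lemma extends \eqref{eq:proj} to entrywise products.

\begin{lemma}
\label{lem:hadamard}
Let $\lambda=0$. Let $G$ be positive semidefinite with $G_{ii}\le g_i$, and put
$w=(A\circ G)\Y$. Then
\[
\sum_i\frac{w_i^2}{g_i}\le
\sum_i\left\{(q_i-h_i)Y_iw_i+h_iq_ig_iY_i^2\right\},
\]
where $w_i=0$ and the quotient is read as zero if $g_i=0$.
\end{lemma}

\begin{proof}
Since $A$ has zero diagonal, increasing the diagonal of $G$ does not change $w$.
So assume $G_{ii}=g_i$, and write $G=\sum_k\gamma^{(k)}\gamma^{(k)\top}$. Let
$W^{(k)}=A(\gamma^{(k)}\circ\Y)$. Then $w_i=\sum_k\gamma_i^{(k)}W_i^{(k)}$, so
$w_i^2\le g_i\sum_k(W_i^{(k)})^2$. Apply \eqref{eq:proj} with
$z=\gamma^{(k)}\circ\Y$ and sum over $k$.
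\end{proof}

The third lemma contains everything we need about the particular choice
\eqref{eq:t}.

\begin{lemma}
\label{lem:scalar}
Let $\delta$, $t$ and $G$ be as in \eqref{eq:t} and \eqref{eq:G}, and define
\[
g(h):=2\left\{t(h)^2-\frac{\delta(h)^2}h\right\},\qquad
\Gamma(h):=1-\{1-\delta(h)\}^2 .
\]
Then $g$ and $\Gamma$ are positive on $(0,1]$, and the following hold.
\begin{enumerate}
\item[(a)] $G_{ij}=\sum_{l\ge0}H_{ij}^{2l}t_l(h_i)t_l(h_j)$, and $G$ is positive
semidefinite.
\item[(b)] $G_{ii}\le g(h_i)$.
\item[(c)] $(2-h)^2g(h)\le6\Gamma(h)$ for $0\le h\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=1+2h$. Then $t(h)=h(3+4h)/(3s)=2h/3+1/6-1/(6s)$, so
\[
t_1(h)=\frac23+\frac1{3s^2},\qquad
t_l(h)=\frac{(-2)^{l-1}}{3s^{l+1}}\quad(l\ge2).
\]
The terms with $l\ge2$ in (a) form a geometric series with ratio
$4H_{ij}^2/D_{ij}<1$, and its sum is the last term of \eqref{eq:G}. Each term of
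the series is a positive semidefinite matrix by Lemma~\ref{lem:schur}. This
proves (a).

Put $\omega=h^2/(9s^2)$. Then $t^2=\omega(3+4h)^2$ and $\delta^2/h=4h\omega$, so
\[
g(h)=\omega(18+40h+32h^2),\qquad\Gamma(h)=\omega(12+24h-4h^2).
\]
With $h=h_i$, Equation~\eqref{eq:G} gives
\begin{align*}
G_{ii}&=\omega\left\{(3+4h)^2+\Big(4s^2+4+\frac1{s^2}\Big)
+\frac{4h^2}{s^2(1+4h)}\right\}\\
&=\omega\left\{17+40h+32h^2+\frac1{1+4h}\right\}\le g(h),
\end{align*}
which is (b). Finally,
\[
6\Gamma(h)-(2-h)^2g(h)=2\omega\,(28h-5h^2+44h^3-16h^4)\ge0
\]
on $[0,1]$, which is (c).
\end{proof}

\subsection{Proof of Main Results}
\label{app:proofs}

In both proofs, fix $\theta$ with $R(\theta)<\infty$ and put
$\xi_i=Y_i-X_i^\top\theta$. Only such $\theta$ matter in the infimum, since
$R(0)<\infty$. If $\E[Y^2\mid X]\le m^2$, then independence gives
\begin{equation}
\label{eq:cond}
\E[Y_i^2\mid\X]=\E[Y_i^2\mid X_i]\le m^2 .
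\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Abbreviate $\delta(h_i)$, $t(h_i)$, $g(h_i)$ and $\Gamma(h_i)$ to $\delta_i$,
$\tau_i$, $g_i$ and $\Gamma_i$, so that $\tau_i=h_i-\delta_i$. Let
$w=(A\circ G)\Y$ and $\beta_i=(2-h_i)/4$. The leave-one-out predictions of
\eqref{eq:est} are
\[
\hat Y_i=(1-\delta_i)v_i+\beta_iw_i .
\]
We will show that, on every sample,
\begin{equation}
\label{eq:key}
\sum_i(Y_i-\hat Y_i)^2+\Pi_t\le\sum_i\xi_i^2+\sum_ih_iY_i^2 .
\end{equation}

\paragraph{The leave-one-out loss.}
Since $(1-\delta_i)^2+\Gamma_i=1$, the Cauchy--Schwarz inequality and
Lemma~\ref{lem:scalar}(c) give
\[
\hat Y_i^2\le v_i^2+\frac{\beta_i^2w_i^2}{\Gamma_i}
\le v_i^2+\frac{3w_i^2}{8g_i}.
\]
Expand $(Y_i-\hat Y_i)^2$ and apply \eqref{eq:proj} with $z=\Y$. The coefficient
of $Y_iv_i$ becomes $q_i-h_i-2(1-\delta_i)=-(1+2\tau_i)$. Hence
\begin{equation}
\label{eq:part1}
\sum_i(Y_i-\hat Y_i)^2\le\sum_i\left\{(1+h_iq_i)Y_i^2-(1+2\tau_i)Y_iv_i
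-2\beta_iY_iw_i+\frac{3w_i^2}{8g_i}\right\}.
\end{equation}

\paragraph{The positive term.}
Let $p_i=(1+\tau_i)Y_i$, so that $u=p-\X\theta$. Since $Q\X=0$, we have
$u^\top Qu=p^\top Qp$. Equivalently,
\[
u^\top Au=\sum_iq_i(u_i^2-p_i^2)+p^\top Ap .
\]
Moreover,
\[
p^\top Ap=\sum_i(1+2\tau_i)Y_iv_i+\sum_{i\ne j}H_{ij}\tau_i\tau_jY_iY_j .
\]
By Lemma~\ref{lem:scalar}(a), the last sum and the terms with $l\ge1$ in $\Pi_t$
add up to $\sum_iY_iw_i$. Bounding $q_iu_i^2$ by \eqref{eq:cs}, we obtain
\begin{equation}
\label{eq:part2}
\Pi_t\le\sum_i\left\{\xi_i^2
+q_i\Big(\frac{\tau_i^2}{h_i}-(1+\tau_i)^2\Big)Y_i^2
+(1+2\tau_i)Y_iv_i+Y_iw_i\right\}.
\end{equation}

\paragraph{The remainder.}
Add \eqref{eq:part1} and \eqref{eq:part2}. The terms in $Y_iv_i$ cancel. The
coefficient of $Y_iw_i$ is $1-2\beta_i=h_i/2$, and that of $Y_i^2$ is
\[
1+h_iq_i+\frac{q_i\tau_i^2}{h_i}-q_i(1+\tau_i)^2
=h_i+\frac{q_i(h_i-\tau_i)^2}{h_i}-q_i\tau_i^2
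=h_i-\frac{q_ig_i}2 .
\]
So the left side of \eqref{eq:key} minus the right side is at most
\[
B:=\sum_i\left\{\frac{h_i}2Y_iw_i+\frac{3w_i^2}{8g_i}
-\frac{q_ig_i}2Y_i^2\right\}.
\]
By Lemmas~\ref{lem:hadamard} and~\ref{lem:scalar}(a,b), the quantity
\[
B':=\frac12\sum_i\left\{(q_i-h_i)Y_iw_i+h_iq_ig_iY_i^2-\frac{w_i^2}{g_i}\right\}
\]
is nonnegative. Therefore
\[
B\le B+B'=\sum_i\left\{\frac{q_i}2Y_iw_i-\frac{w_i^2}{8g_i}
-\frac{q_i^2g_i}2Y_i^2\right\}
=-\sum_i\frac{(w_i-2q_ig_iY_i)^2}{8g_i}\le0 .
\]
This proves \eqref{eq:key}.

Take expectations in \eqref{eq:key}. By \eqref{eq:loo}, Lemma~\ref{lem:positive}
and exchangeability,
\[
\E R(\hat f)\le R(\theta)+\frac1N\,\E\sum_ih_iY_i^2=R(\theta)+\E[h_NY_N^2].
\]
The first assertion follows on taking the infimum over $\theta$. The second
follows from \eqref{eq:cond} and $\sum_ih_i=\rank(\X)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vaw}]
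We first note that
\begin{equation}
\label{eq:ridge}
2\,\Y^\top Q\X\theta-\Y^\top HQ\Y\le\lambda\norm\theta^2 .
\end{equation}
For $\lambda=0$ both sides vanish. For $\lambda>0$, let
$S=\X^\top\X+\lambda I$ and $\hat\theta=S^{-1}\X^\top\Y$. Then
$Q\X=\lambda\X S^{-1}$ and $HQ=\lambda\X S^{-2}\X^\top$. The left side of
\eqref{eq:ridge} is thus
$2\lambda\langle\hat\theta,\theta\rangle-\lambda\norm{\hat\theta}^2$, which is at
most $\lambda\norm\theta^2$.

Now take $t(h)=h$, and put $b_i=h_iY_i$ and $u=\Y+b-\X\theta$. The vector of
leave-one-out residuals is $\Y-v=Q\Y+b$, and
\[
\norm{Q\Y+b}^2=\Y^\top Q\Y-\Y^\top HQ\Y+2b^\top Q\Y+\norm b^2 .
\]
Since $Q\succeq0$, we have $u^\top Qu\ge\Y^\top Q\Y+2\,\Y^\top Q(b-\X\theta)$.
Combining this with \eqref{eq:ridge} gives
\[
\norm{\Y-v}^2\le u^\top Qu+\norm b^2+\lambda\norm\theta^2 .
\]
For this $t$ we have $t_1=1$ and $t_l=0$ for $l\ge2$, so
\[
u^\top Qu=\sum_iq_iu_i^2-\Pi_t+\sum_{i\ne j}H_{ij}^3Y_iY_j .
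\]
The matrix $H\circ H\circ Q$ is positive semidefinite by Lemma~\ref{lem:schur}.
Its diagonal entries are $h_i^2q_i$ and its other entries are $-H_{ij}^3$. Hence
the last sum is at most $\sum_ih_i^2q_iY_i^2$. By \eqref{eq:cs},
$q_iu_i^2\le\xi_i^2+h_iq_iY_i^2$. Altogether,
\[
\norm{\Y-v}^2+\Pi_t\le\sum_i\xi_i^2+\lambda\norm\theta^2
+\sum_ih_i(1+h_iq_i)Y_i^2 .
\]
Since $h_iq_i\le1/4$, the theorem follows from \eqref{eq:loo},
Lemma~\ref{lem:positive} and \eqref{eq:cond}. For $\lambda>0$, no step uses
finite dimensionality.
\end{proof}

\end{document}
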